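\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\prt}{\partial}
\newcommand{\ee}{\mathbf e}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathbb P}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\res}{^{\mathrm{res}}}
\newcommand{\Lmin}{\Lambda_{\min}}
\newcommand{\Lmax}{\Lambda_{\max}}

\begin{document}
\title[Three-scale limit of MHD with general data]
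{The Three-Scale Singular Limit of Ideal Magnetohydrodynamics with General Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The compressible ideal MHD equations on the three-dimensional torus are studied as the Mach number
$\eps$ and the Alfv\'en number $\del$ tend to zero with $\del\ll\eps$. The initial data are not
prepared, so waves of every kind may have amplitude of order one. For analytic or Gevrey data and
$\del\ge\eps^{1+\theta}$, with an explicit $\theta>0$, classical solutions are shown to exist for a
time independent of both parameters. This holds even though, as an example shows, there is no
uniform bound in any Sobolev space of positive order. The solutions converge weakly to a solution of
two-dimensional incompressible MHD, and their Alfv\'en waves are approximated strongly by solutions
of a linear phase-mixing equation.
\end{abstract}
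\keywords{Singular limit, multiple time scales, ill-prepared data, phase mixing. 35B25, 35L45, 76W05}
\maketitle

\section{Introduction}

A slow flow of a plasma in a strong magnetic field has three time scales, set by the flow speed, the
sound speed and the Alfv\'en speed. Write the density as $\rho=1+\eps r$, the momentum as $m=\rho u$
and the magnetic field as $\ee+\del b$, where $\eps$ is the Mach number, $\del$ is the Alfv\'en
number and $\ee$ is the unit vector in the $z$-direction. The isentropic ideal MHD equations for
$U=(r,m,b)$ on $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ are
\begin{equation}\label{eq:mhd}
\begin{aligned}
&r_t+\eps^{-1}\dv m=0,\\
&m_t+\dv(\rho^{-1}m\otimes m-b\otimes b)+\nabla\big(\eps^{-2}p(\rho)+\tfrac12|b|^2\big)
 =\del^{-1}(\prt_zb-\nabla b^z),\\
&b_t=\curl\big(\rho^{-1}m\times(\del^{-1}\ee+b)\big),\qquad \dv b=0 .
\end{aligned}
\end{equation}
Superscripts $h$ and $z$ denote horizontal and vertical parts. The difficulty of the limit
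$\eps,\del\to0$ is governed by the ratios
\[
\lam:=\eps/\del,\qquad \mu:=\del/\eps .
\]

When $\lam$ is bounded, the theory of Klainerman and Majda \cite{KM81,Maj84} gives uniform Sobolev
bounds for a uniform time for all smooth data, and the filtering method \cite{Sch94} identifies the
limit. When $\lam\to\infty$ the same estimates give only a time of order $1/\lam$. Cheng, Ju and
Schochet \cite{CJS18} recovered a uniform time for a class of systems containing \eqref{eq:mhd},
assuming a power-law lower bound for $\del$ and \emph{well-prepared} data, meaning that $U_t(0)$ is
uniformly bounded. They applied this to MHD in \cite{CJS21}. Preparation of the data is also assumed
in \cite{BK82,DDM26}. Schochet and Xu allowed oscillations on the intermediate time scale in
\cite{SX20}. In \cite{SX22} they allowed general data, for special systems in which the coefficient
of the time derivative is a prescribed function of the spatial variables, which excludes MHD. The
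small Alfv\'en number limit of compressible ideal MHD with general data is described as a wide open
problem in \cite[\S2.3]{JRZ26}, where it is traced to \cite[p.~72]{Maj84}.

All these existence results rest on uniform bounds, and a model problem in \cite[\S2]{CJS18} shows
that such bounds can fail for general data as soon as $\lam\to\infty$. They fail for \eqref{eq:mhd}
as well. Our purpose is to show that the time of existence is nevertheless uniform.

The first main result, Theorem~\ref{thm:exist}, says that for analytic initial data of any size and
\begin{equation}\label{eq:range}
\eps^{1+\frac1{60}}\le\del\le\eps\le\eps_0
\end{equation}
the classical solution of \eqref{eq:mhd} exists on an interval $[0,T]$ independent of $\eps$ and
$\del$. No component of the data has to be small and no value of $\lam$ has to be excluded. The same
is true for data of Gevrey order $\gamma$ when $\del\ge\eps^{1+1/(60\gamma)}$, and for all data in
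$H^{13}$ when $\del\ge\eps|\log\eps|^{-1/4}$. For $0\le\sigma\le3$ the $H^\sigma$ norm of the solution
is $O(\lam^\sigma)$, and this growth is attained by fixed trigonometric data. In particular the
solution stays smooth while the time integral of its Lipschitz norm reaches size $\lam$.

The second main result, Theorem~\ref{thm:conv}, identifies the limit. The waves have no effect on the
mean flow, so the weak limit solves the same two-dimensional system that was found in \cite{CJS21}
for well-prepared data. The Alfv\'en waves keep their energy. Up to an error $O(\mu^{2/3})$ in $L^2$
they solve a linear equation driven by the mean flow, which can move that energy to wavelengths of
order $\mu$.

The exponent in \eqref{eq:range} comes from the method and has not been optimized. It covers the
regimes $\del\sim\eps^{1+1/j}$ of \cite{CJS18} for all $j\ge60$, but it does not reach the limit at
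fixed Mach number. We also do not know whether finite regularity alone suffices when $\lam$ is a
power of $1/\eps$.

The proof constructs an approximate solution whose error is small enough to absorb the exponentially
large constant in the classical stability estimate, a strategy used in analytic WKB theory
\cite{Ger93}. The construction combines a Galerkin truncation with Neishtadt's averaging
\cite{Nei84}, as in \cite{MS03}, and leads to a system containing only nearly resonant interactions.
That system still has terms of size $\lam$. The main new step is a uniform estimate for it,
Lemma~\ref{lem:main}, in a norm that measures different kinds of waves on different spatial scales.
The norm uses time frequency as a measure of regularity, in the spirit of \cite{MS01}, and a
shrinking radius of analyticity, as in \cite{LO97}. The estimate uses the Manley--Rowe relations,
familiar for geophysical waves \cite{Rip81}, and Zygmund's observation about frequencies on circles
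\cite{Zyg74}. Sparseness of resonances plays a similar role for rotating fluids in \cite{BMN99}.

Section 2 shows the mechanism that destroys uniform bounds. The existence theorem is stated and
proved in \S3 and the convergence theorem in \S4, which ends with the proof that the bounds really do
fail for \eqref{eq:mhd}.

\section{Example}

System \eqref{eq:mhd} has steady solutions $r=\bar r(x)$, $m=0$, $b=\bar b(x)\ee$, where $\bar r$ is
arbitrary and $\bar b=O(\mu)$ is chosen to make the total pressure constant. The linearization about
such a state has solutions in which only the $y$-components of the velocity and the magnetic field
are perturbed:
\[
(1+\eps\bar r)\,u^y_t=(\del^{-1}+\bar b)\,\prt_zb^y,\qquad b^y_t=(\del^{-1}+\bar b)\,\prt_zu^y .
\]
One of them is the Alfv\'en wave
\[
u^y=\cos\big(z+c(x)t/\del\big),\qquad
c=\frac{1+\del\bar b}{\sqrt{1+\eps\bar r}}=1-\tfrac\eps2\bar r+o(\eps)\quad\text{as }\eps,\mu\to0 .
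\]
Each $x$-derivative of $u^y$ produces a factor of size $\lam t\,\bar r'$. This is the phase mixing of
Heyvaerts and Priest \cite{HP83}.

The example also suggests what can be estimated. The operators $\del\prt_t$ and $\mu\nabla$ do not
enlarge the wave. But this is true only because $\bar r$ is smooth on the unit scale. If the wave
passed its small scales on to the density or the mean flow, they would create still smaller scales in
a shorter time. We must therefore show that the other modes remain smooth although they are coupled
quadratically to a wave of amplitude one and gradient $\lam$.

\section{Uniform Existence Result}

\subsection{Scaling}

The pressure $p$ is real analytic near $\rho=1$, with $p'(1)=1$. The measure on $\mathbb T^3$ is
normalized, $(U,X):=\int U\cdot X$ is the bilinear pairing, $\br k:=\max(1,|k|)$, and $\|\ \|_\sigma$
is the $H^\sigma$ norm. Wave vectors are written $k=(k^h,n)$, and $\Pi_N$ is the projection onto
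$|k|\le N$. Fix
\[
s:=13,\qquad K:=\eps^{-1/12},\qquad N:=K^2,\qquad \kappa:=K^{-3},\qquad R:=\lam^2 .
\]
Condition \eqref{eq:range} gives $1\le\lam\le K^{1/5}$, and so
\begin{equation}\label{eq:param}
\kappa N=K^{-1}\le\mu^5,\qquad \del/\kappa\le K^{-9},\qquad \lam NR^2\le K^3 .
\end{equation}
Constants, including those implied by $\lesssim$ and $\approx$, depend only on $p$ and on the bound
$M$ in Assumption~\ref{as:data}. Except in the statements of the two theorems we suppose that
$\lam\ge\lam_0$ for a large constant $\lam_0$. Then $K$ is large as well.

Expanding \eqref{eq:mhd} in powers of $U$ gives
\begin{equation}\label{eq:expand}
U_t+\del^{-1}\HH U=Q(U)+G(U),
\end{equation}
where
\begin{align*}
\HH U&=\big(\mu\dv m,\ \nabla(\mu r+b^z)-\prt_zb,\ \ee\dv m-\prt_zm\big),\\
Q(U)&=\Big(0,\ -\dv(m\otimes m-b\otimes b)-\tfrac12\nabla\big(|b|^2+p''(1)r^2\big),\
\curl\big(m\times(b-\lam r\ee)\big)\Big).
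\end{align*}
The term $G$ is the divergence of a power series in $U$ whose part of degree $d\ge3$ has coefficients
bounded by $C^d\lam\eps^{d-2}$. All terms preserve the condition $\dv b=0$.

The symbol of $\HH$ is $iH(k)$, where $H(k)=-H(-k)$ is real and symmetric. For each $k$ choose a real
orthonormal basis of eigenvectors of $H(k)$ in the subspace $k\cdot b=0$, using the same basis for
$k$ and $-k$. A \emph{mode} $\al$ consists of a wave vector $k_\al$ and one of these eigenvectors
$\xi_\al=(r_\al,m_\al,b_\al)$, with eigenvalue $\om_\al$. We put
$\varphi_\al=\xi_\al e^{ik_\al\cdot x}$ and expand functions as $V=\sum V_\al\varphi_\al$. There are
at most seven modes for each $k$.

\begin{lemma}\label{lem:modes}
Every mode belongs to one of the following four classes.
\begin{enumerate}
\item[(F)] Fast magnetosonic modes: $k^h\ne0$, $|k\cdot m|\le2|k^h|$, $|r|+|m^z|\lesssim\mu$, and
\[
|\om|=|k|+\mu^2\frac{|k^h|^2}{2|k|}\big(1+O(\mu^2)\big).
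\]
For fixed $n$, $\om^2$ is a function of $|k|^2$ whose derivative is at least $\frac12$.
\item[(A)] Alfv\'en modes: $n\ne0$, $\xi=(0,m,\pm m)$ with $m^z=k\cdot m=0$, and $\om=\mp n$.
\item[(S)] Slow magnetosonic modes: $n\ne0$, $\frac12\mu|n|\le|\om|\le\mu|n|$, $|b|\le\mu$,
$m^h=-(\om/n)b^h$, and $b^h=c\,k^h/|k|$ with $|c|\le2\mu$.
\item[(Z)] Zero modes: $\om=0$ and $n=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The eigenvalue equations are
\begin{equation}\label{eq:eig}
\om r=\mu k\cdot m,\qquad \om m=k(\mu r+b^z)-nb,\qquad \om b=(k\cdot m)\ee-nm .
\end{equation}
In particular $\om m^z=\mu nr$. If $\om=0$ and $n\ne0$, these equations and $k\cdot b=0$ force
$\xi=0$. If $\om\ne0$ and $k\cdot m=0$, the mode is in (A). Otherwise eliminating $r$, $m^z$ and
$b^z$ gives
\begin{equation}\label{eq:disp}
(\om^2-|k|^2)(\om^2-\mu^2|k|^2)=\mu^2|k|^2|k^h|^2,
\qquad \big(1-\mu^2n^2/\om^2\big)\,k\cdot m=k^h\cdot m^h .
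\end{equation}
The larger root $\om^2$ lies in $[|k|^2,(1+\mu^2)|k|^2]$. Its derivative with respect to $|k|^2$ is
\[
\frac{(1+\mu^2)\om^2-\mu^2n^2}{2\om^2-(1+\mu^2)|k|^2}\ge\frac12 ,
\]
and the rest of (F) follows from \eqref{eq:eig} and \eqref{eq:disp}. The product of the two roots is
$\mu^2|k|^2n^2$, which gives the bounds for $\om$ in (S). Finally, \eqref{eq:eig} and $k\cdot b=0$
give $nb=-\om\big(m-k(k\cdot m)/|k|^2\big)$ and $\om b^h=-nm^h$, and these imply the rest of (S).
\end{proof}

Modes in (F) or (A) will be called \emph{rapid}. They satisfy $|\om|\ge\max(1,|n|)$. Modes in (S) or
(Z) will be called \emph{slow}. Let $\PP$ be the $L^2$ projection onto horizontal divergence-free
vector fields with zero vertical average. The projection of $U$ onto the Alfv\'en modes is then
$(0,\PP m,\PP b)$.

Guided by \S2, define for $0\le h\le1$
\begin{gather*}
\Lam_\al:=\max(1,|\om_\al|,\mu|k_\al|),\qquad
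q_\al:=\begin{cases}1,&\al\text{ rapid},\\
\br{k_\al}/\Lam_\al=\min(\br{k_\al},\lam),&\al\text{ slow},\end{cases}\\
w_\al:=\Lam_\al^se^{h\Lam_\al},\qquad W_\al:=q_\al^3w_\al,\qquad
\|V\|_W^2:=\sum W_\al^2|V_\al|^2 .
\end{gather*}
Then $\mu\br{k_\al}\le\Lam_\al\le2\br{k_\al}$, and
\begin{equation}\label{eq:Wcomp}
W_\al\lesssim\br{k_\al}^se^{2h\br{k_\al}}\ \text{ for all }\al,\qquad
W_\al\ge\br{k_\al}^3\ \text{ for }\al\notin\text{(A)} .
\end{equation}
Since $\sum\Lam_\al^{-4}\lesssim\lam^3$, we also have
\begin{equation}\label{eq:embed}
\sum\br{k_\al}^je^{h\Lam_\al}|V_\al|\lesssim\lam^{j+3/2}\|V\|_W\quad(j=0,1),\qquad
\|V\|_\sigma\le\lam^\sigma\|V\|_W\quad(0\le\sigma\le s).
\end{equation}

\subsection{Assumptions and initial data}

\begin{assumption}\label{as:data}
The initial data $U_0=(r_0,m_0,b_0)$, which may depend on $\eps$ and $\del$, satisfy $\dv b_0=0$ and
\begin{equation}\label{eq:data}
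\|U_0\|_s\le M,\qquad \|(I-\Pi_K)U_0\|_0\le Me^{-\lam^4}.
\end{equation}
\end{assumption}

\begin{remark}
The assumption concerns regularity only. It holds, for a suitable $M$, in each of the following cases.
\begin{enumerate}
\item The sum $\sum e^{2c|k|^{1/\gamma}}|\widehat U_0(k)|^2$ is bounded for some $c>0$ and
$\gamma\ge1$, and $\del\ge\eps^{1+1/(60\gamma)}$. Indeed $K^{1/\gamma}\ge\lam^5$ in that case.
Analytic data correspond to $\gamma=1$.
\item $U_0$ is bounded in $H^{13}$ and $\lam^4\le|\log\eps|$. Indeed $K^{-13}\le\eps\le e^{-\lam^4}$.
\item $U_0=\Pi_KU_{00}$, where $U_{00}\in H^{13}$ is arbitrary apart from the divergence condition.
\end{enumerate}
\end{remark}

\subsection{Resonant interactions}

A \emph{triad} is a triple of modes, labelled $1,2,3$, with $k_1+k_2+k_3=0$ and $|k_j|\le N$. It is
\emph{resonant} if $\Omega:=\om_1+\om_2+\om_3$ satisfies $|\Omega|\le\kappa$. Let
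$B(U,U'):=Q(U+U')-Q(U)-Q(U')$ and $C_1:=(B(\varphi_2,\varphi_3),\varphi_1)$, and define $C_2$ and
$C_3$ by permuting the labels. Replace $\nabla$ by $-ik_1$ in the formula for $B$, and use
$k_1b_1^z-n_1b_1=\om_1m_1-\mu r_1k_1$ in the term containing $\lam$. The result is
\begin{equation}\label{eq:C}
\begin{aligned}
-iC_1={}&(k_1\cdot m_1)\big(b_2\cdot b_3+p''(1)r_2r_3\big)\\
&+\sum_{(j,l)=(2,3),(3,2)}\Big[(k_1\cdot m_j)\,\xi_1\cdot\xi_l
-(k_1\cdot b_j)(m_1\cdot b_l+b_1\cdot m_l)-\lam\om_1r_l\,m_1\cdot m_j\Big].
\end{aligned}
\end{equation}
In particular
\begin{equation}\label{eq:Ccrude}
|C_j|\lesssim\lam\Lam_j\ \text{ always},\qquad |C_j|\lesssim|k_j|\ \text{ if $j$ is slow}.
\end{equation}
The next lemma expresses conservation of energy and the Manley--Rowe relations. Its proof uses the
Lie--Poisson structure of MHD \cite{MG80}.

\begin{lemma}\label{lem:MR}
Every resonant triad satisfies $|C_1+C_2+C_3|\lesssim\mu^5$ and $|\om_lC_j-\om_jC_l|\lesssim\mu^5$.
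\end{lemma}

\begin{proof}
For triples $X=(f,v,a)$ consisting of a function and two vector fields, put
\[
[X,X']:=\big(v\cdot\nabla f'-v'\cdot\nabla f,\ v\cdot\nabla v'-v'\cdot\nabla v,\ L_va'-L_{v'}a\big),
\qquad L_va:=v\cdot\nabla a+\textstyle\sum_ia^i\nabla v^i .
\]
This is the Lie bracket of the semidirect product of vector fields with functions and one-forms, so
it satisfies the Jacobi identity. Let $U_*=(\mu,0,\ee)$ and
$\mathcal E(U)=\int\frac16(p''(1)-1)r^3-\frac12r|m|^2$. Integration by parts gives
\[
(U_*,[U,X])=-(\HH U,X),\qquad (Q(U),X)=(U,[U,X])+\lam(\nabla\mathcal E(U),\HH X).
\]
For the second identity, which requires $\dv b=0$, note that $(U,[U,X])$ is the pairing of $X$ with
\[
\big(-\dv(rm),\ -\dv(m\otimes m-b\otimes b)-\tfrac12\nabla|U|^2,\ \curl(m\times b)\big).
\]
Put $\Gamma_1=(\varphi_1,[\varphi_2,\varphi_3])$ and define $\Gamma_2,\Gamma_3$ cyclically, so that
$\Gamma_j=O(N)$. Let $\eta=D^3\mathcal E(\varphi_1,\varphi_2,\varphi_3)=O(1)$. Polarizing the second
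identity gives $C_1=\Gamma_2-\Gamma_3+i\lam\om_1\eta$, and cyclically. Pairing the Jacobi identity
with $U_*$ and using the first identity gives $\sum\om_j\Gamma_j=0$. Hence
\[
C_1+C_2+C_3=i\lam\Omega\eta,\qquad \om_2C_1-\om_1C_2=-\Omega\Gamma_3 .
\]
Both are $O(\kappa N)$, and \eqref{eq:param} completes the proof.
\end{proof}

Every mode in (F) with $|k|\le N$ satisfies
\begin{equation}\label{eq:gap}
|\om|-|n|\ge|k|-|n|\ge1/(2N)>\kappa .
\end{equation}

\begin{lemma}\label{lem:triads}
Resonant triads have the following properties.
\begin{enumerate}
\item[(i)] If $1,2$ are rapid and $3$ is slow, then $|\om_3|\lesssim\mu|\om_1|$ and
$|\Lam_1-\Lam_2|\lesssim\mu\br{k_3}$. If moreover $3$ is in {\rm(S)}, then
$|\om_1|\gtrsim\lam^{1/2}$.
\item[(ii)] If $1,2$ are slow and $3$ is rapid, then $|n_1|,|n_2|\gtrsim\lam|\om_3|$. In particular
$1,2$ are in {\rm(S)}.
\item[(iii)] If $1,2$ are in {\rm(A)} and $3$ is in {\rm(F)}, then $|\om_3|\approx|n_1|+|n_2|$ and
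$|k_3^h|^2\lesssim|n_1n_2|$.
\item[(iv)] If all three modes are in {\rm(A)}, then $C_1=C_2=C_3=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $|\om_3|\le\mu|n_3|\le\mu(|\om_1|+|\om_2|)$. Hence $\om_1$ and $\om_2$ have opposite
signs and comparable sizes. Also $|\Lam_1-\Lam_2|\le\mu|k_3|+\kappa$. If $3$ is in (S) then
$|\om_3|\ge\mu/2$, so
\[
\mu|\om_1|\lesssim|\om_1^2-\om_2^2|\lesssim\mu\om_1^2 .
\]
By Lemma~\ref{lem:modes}, $\om_1^2-\om_2^2$ differs from an integer by $O(\mu^2\om_1^2)$. If that
integer is zero, the left inequality gives $|\om_1|\gtrsim\lam$. If not, the right one gives
$\om_1^2\gtrsim\lam$.

(ii) Resonance gives $|n_1|+|n_2|\ge\lam|\om_3|/2$, while $\big||n_1|-|n_2|\big|\le|n_3|\le|\om_3|$.

(iii) The number $|\om_1+\om_2|$ equals $|n_1+n_2|$ or $|n_1-n_2|$. By \eqref{eq:gap} it exceeds
$|n_3|=|n_1+n_2|$, so it equals $|n_1|+|n_2|$. Therefore
$|k_3^h|^2\le\om_3^2-n_3^2=4|n_1n_2|+O(\kappa N)$.

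(iv) The sign in $b_j=\pm m_j$ is the same for all three modes, since otherwise $|\Omega|=2|n_j|$ for
some $j$. The first two terms in the brackets in \eqref{eq:C} then cancel, and the other terms vanish.
\end{proof}

Let $Q\res$ be the part of $\Pi_NQ$ that comes from resonant triads. That is,
$(Q\res(V),\varphi_1)=\frac12\sum C_1V_2V_3$, summed over the modes $2,3$ that form a resonant triad
with $1$.

\begin{lemma}\label{lem:main}
For real $V=\Pi_NV$ and $0\le h\le1$,
\[
\Big|\sum_\al W_\al^2V_\al\,(Q\res(V),\varphi_\al)\Big|
\lesssim\|V\|_W\big(\|V\|_W^2+h\|\Lam^{1/2}V\|_W^2\big).
\]
\end{lemma}

\begin{proof}
After symmetrization the sum equals $\frac16\sum DV_1V_2V_3$, taken over resonant triads, where
\begin{equation}\label{eq:D}
D:=\sum_jW_j^2C_j=(W_1^2-W_2^2)C_1+(W_3^2-W_2^2)C_3+W_2^2\sum_jC_j .
\end{equation}
Since $D$ is symmetric, the modes may be labelled in any order. Let $\Lmin$ and $\Lmax$ be the least
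and the greatest of the $\Lam_j$. Resonance implies $\Lam_1\le\Lam_2+\Lam_3+1$ and its permutations,
so the two largest $\Lam_j$ are comparable. It therefore suffices to show that
\[
J:=\frac{|D|}{(1+h\Lmax)W_1W_2W_3}
\]
is \emph{admissible}, by which we mean that it is the kernel of a uniformly bounded trilinear form on
$\ell^2$.

By Young's inequality in the vertical wave numbers, a kernel is admissible if for fixed
$(n_1,n_2,n_3)$ it defines a form in the horizontal wave numbers of norm
$\lesssim\sum_j\br{n_j}^{-1}$. A function of a single $k_j^h$ defines a form whose norm is bounded by
a constant times the $\ell^2(\mathbb Z^2)$ norm of that function. Thus
$\Theta:=\sum_j\br{k_j}^{-2}$ is admissible. Moreover
\begin{equation}\label{eq:Theta}
\mu^2\Lmin^{-2}\le\Theta,\qquad q_j^{-2}\Lmin^{-2}\le\Theta\ \text{ if $j$ is slow}.
\end{equation}
The second inequality holds because $q_j$ equals either $\lam$ or $\br{k_j}$.

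The triangle inequalities for the $\Lam_j$ and the mean value theorem give
\begin{align}
\max_jw_j^2&\lesssim\Lmin^{-s}w_1w_2w_3,\label{eq:wa}\\
|w_1^2-w_2^2|&\lesssim(1+h\Lmax)\frac{|\Lam_1-\Lam_2|}{\Lmax}\max_jw_j^2,\label{eq:wb}\\
|W_1^2-W_2^2|&\lesssim(1+h\Lmax)\frac{|k_3|}{\br{k_2}}W_2^2
\qquad\text{if $1,2$ are slow and }|k_1|\le|k_2| .\label{eq:wc}
\end{align}
For \eqref{eq:wc}, note that on slow modes $W$ is a nondecreasing function of $|k|$ whose logarithmic
derivative is $O((1+h\Lam)/\br k)$.

By \eqref{eq:wa}, a term of size $\mu^5\max W_j^2$ in $D$ contributes
$O(\mu^5\lam^3\Lmin^{-s})=O(\Theta)$ to $J$. The errors in Lemma~\ref{lem:MR} can therefore be
ignored. So we drop the last term of \eqref{eq:D} and use
\begin{equation}\label{eq:MR}
|C_j|\le|\om_j/\om_l|\,|C_l|\qquad\text{whenever $l$ is rapid.}
\end{equation}

\emph{Case 1: three slow modes.} Let $|k_3|\le|k_1|\le|k_2|$. Then $q_1\approx q_2$ and
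$\Lmin=\Lam_3$. By \eqref{eq:Ccrude}, \eqref{eq:wc} and \eqref{eq:wa},
\[
J\lesssim\frac{\br{k_3}W_2^2}{W_1W_2W_3}\lesssim\br{k_3}q_3^{-3}\Lam_3^{-s}\le\Theta .
\]

\emph{Case 2: $1,2$ rapid and $3$ slow.} Let $\Lam_1\le\Lam_2$. By Lemma~\ref{lem:triads}(i),
\eqref{eq:Ccrude}, \eqref{eq:wa} and \eqref{eq:wb}, the first term of \eqref{eq:D} contributes to $J$
at most a constant times
\[
\frac{\mu\br{k_3}}{\Lmax}\,\lam\Lam_1\,q_3^{-3}\Lmin^{-s}
=q_3^{-2}\frac{\Lam_1\Lam_3}{\Lmax}\Lmin^{-s}\le q_3^{-2}\Lmin^{1-s}\le\Theta .
\]
If $3$ is in (Z), then \eqref{eq:MR} removes the second term. Suppose that $3$ is in (S). By
\eqref{eq:Ccrude}, \eqref{eq:MR} and Lemma~\ref{lem:triads}(i),
\[
|C_3|\lesssim\min(|k_3|,\Lam_1)\le q_3\Lmin .
\]
Hence $W_2^2C_3$ also contributes $O(q_3^{-2}\Lmin^{1-s})$. Since $w_3\lesssim\Lam_1^{-s}w_1w_2$, the
contribution of $W_3^2C_3$ is $O(\lam^3\Lam_1^{1-s})$. This is $O(\mu^2\Lam_1^{-2})=O(\Theta)$,
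because $\Lam_1\gtrsim\lam^{1/2}$ and $s=13$.

\emph{Case 3: $1,2$ slow and $3$ rapid.} Let $|k_1|\le|k_2|$. By Lemma~\ref{lem:triads}(ii),
$q_j\approx\lam$ and $|k_j|\approx\lam\Lam_j$ for $j=1,2$, and $|\om_3|\lesssim\Lmin$. Also
$\Lam_2\approx\Lmax$. From \eqref{eq:MR} we get $|C_1|\le\Lam_1|C_3|$. Then \eqref{eq:wc} and
\eqref{eq:wa} give
\[
J\lesssim\Big(\frac{\Lam_1\Lam_3}{\Lam_2}+1\Big)\Lmin^{-s}|C_3|\lesssim\Lmin^{1-s}|C_3| .
\]
Suppose that $3$ is in (F). Then $|m_3\cdot m_j|\le|m_3^z|+|m_j^h|\lesssim\mu$ for $j=1,2$. So
\eqref{eq:C} gives $|C_3|\lesssim|k_3|\lesssim\Lmin$, and $J\lesssim\Theta$.

Suppose that $3$ is in (A), and let $\{j,l\}=\{1,2\}$. The vector $m_3=\pm b_3$ is horizontal,
$m_3\cdot k_1=-m_3\cdot k_2$, and $k_3\cdot b_j=-k_l\cdot b_j$. The description of (S) in
Lemma~\ref{lem:modes} therefore gives
\[
|m_3\cdot b_l|\lesssim\mu\frac{|k_1|}{|k_l|},\qquad
|m_3\cdot m_l|\lesssim\mu^2\frac{|k_1|}{|k_l|},\qquad
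|k_3\cdot b_j|\le\mu\min(|k_3|,|k_l|),
\]
\[
|k_3\cdot m_j|=\big|n_3m_j^z-(\om_j/n_j)(k_3\cdot b_j-n_3b_j^z)\big|\lesssim|n_3|+|k_3\cdot b_j| .
\]
Insert these bounds, together with $r_3=k_3\cdot m_3=0$, in formula \eqref{eq:C} for $C_3$. This yields
\begin{equation}\label{eq:ASS}
|C_3|\lesssim\mu|n_3|+\mu^2\min(|k_1|,|k_3|)\lesssim\mu\Lmin .
\end{equation}
Hence $J\lesssim\mu\Lmin^{2-s}\lesssim|n_3|^{-1}\sum_j\mu\br{\mu k_j^h}^{-2}$. This kernel is
admissible, because $\mu\br{\mu k^h}^{-2}$ is uniformly bounded in $\ell^2(\mathbb Z^2)$.

\emph{Case 4: three rapid modes.} By Lemma~\ref{lem:triads}(iv) we may assume that some mode $l$ is
in (F). All the $r_j$ are $O(\mu)$, so \eqref{eq:C} shows that $\tau:=|C_l/\om_l|\lesssim1$. By
\eqref{eq:MR}, $|C_j|\le\tau\Lam_j$ for each $j$. Labelling the modes so that $\Lam_3=\Lmin$, we
obtain from \eqref{eq:wa} and \eqref{eq:wb} that
\[
J\lesssim\tau\Lmin^{1-s}.
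\]
If all three modes are in (F), this is $O(\Theta)$. In the two remaining cases we relabel the modes.

Let $1,2$ be in (A) and $3$ in (F), and put $\nu=\min(|n_1|,|n_2|)$. The vectors $m_j,b_j$ are
horizontal and $r_j=0$ for $j=1,2$, and $|k_3\cdot m_3|\le2|k_3^h|$. Hence $|C_3|\lesssim|k_3^h|$. By
Lemma~\ref{lem:triads}(iii), $\Lmin\gtrsim\nu$, $\tau\lesssim|k_3^h|/(|n_1|+|n_2|)$, and $k_3^h$ lies
in a disc of radius $O(|n_1n_2|^{1/2})$. On that disc the bound for $\tau$ has $\ell^2$ norm
$O(\nu)$. So the horizontal form has norm $O(\nu^{2-s})$, as required.

Finally let $1,2$ be in (F) and $3$ in (A). Then $J\lesssim\Theta+|n_3|^{-1}$. It suffices to show
that, for fixed $n_1,n_2,n_3$ and fixed $\om_3=\pm n_3$, the indicator function of the resonant
triads defines a bounded form. By Lemma~\ref{lem:modes}, the value of $\om_1$ determines a circle
about the origin on which $k_1^h$ lies, and distinct values of $\om_1$ differ by at least
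$1/(8N)>2\kappa$. The same holds for mode $2$. Resonance therefore matches each value of $\om_1$ with
at most one value of $\om_2$, and conversely. Let $\Sigma,\Sigma'$ be the circles of a matched pair.
A nonzero vector has at most two representations $\zeta+\zeta'$ with $\zeta\in\Sigma$ and
$\zeta'\in\Sigma'$. Applying the Cauchy--Schwarz inequality separately to the terms with
$\zeta+\zeta'=0$ and to the others gives
\[
\sum_{\zeta\in\Sigma,\ \zeta'\in\Sigma'}|f(\zeta)f'(\zeta')f''(-\zeta-\zeta')|
\le3\|f\|_{\ell^2(\Sigma)}\|f'\|_{\ell^2(\Sigma')}\|f''\|_{\ell^2(\mathbb Z^2)} .
\]
Another application of the Cauchy--Schwarz inequality sums this over the matched pairs.
\end{proof}

\subsection{Removal of the nonresonant terms}

A \emph{field} is a power series $X=\sum_{d\ge2}X_d$ on the span of the modes with $|k|\le N$ that
maps real functions to real functions and has the form
\[
X_d(V)_\al=\sum_{k_{\beta_1}+\dots+k_{\beta_d}=k_\al}c(\al;\beta)V_{\beta_1}\cdots V_{\beta_d},
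\]
with $c$ symmetric in $\beta=(\beta_1,\dots,\beta_d)$. Its resonant part $X\res$ consists of the
terms with $|\om_\al-\sum\om_{\beta_i}|\le\kappa$, and $X$ is resonant if $X=X\res$. Put
\[
|X_d|:=\sup_\beta\sum_\al|c(\al;\beta)|,\qquad [X]_\varrho:=\sum_d|X_d|\varrho^d .
\]
The number $|X_d|$ is the norm of the corresponding $d$-linear map on $\ell^1$, so compositions of
fields are majorized by compositions of these scalar series. In particular
\begin{equation}\label{eq:cauchy}
[DX\cdot X']_\varrho\le[X]_{\varrho'}[X']_\varrho/(\varrho'-\varrho)\qquad\text{for }\varrho<\varrho' .
\end{equation}
The field $P:=\Pi_N(Q+G)$ has $|P_d|\le C^d\lam N\eps^{d-2}$. Hence \eqref{eq:param} gives
\begin{equation}\label{eq:P}
[P]_{5R}\lesssim K^3,\qquad [P-\Pi_NQ]_{5R}\lesssim K^{-8}.
\end{equation}

\begin{lemma}\label{lem:tame}
Let $X$ be a field and $\vartheta_\al=\br{k_\al}$, or let $X$ be a resonant field and
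$\vartheta_\al=\Lam_\al$. Let $0\le\sigma\le1$ and $0\le j\le s$. On the ball
$\|e^{\sigma\vartheta}V\|_{\ell^1}\le R$, both the size and the Lipschitz constant of $X$ in that norm
are $O([X]_{2R})$, and
\[
\|\vartheta^je^{\sigma\vartheta}X(V)\|_{\ell^2}\lesssim[X]_{2R}\|\vartheta^je^{\sigma\vartheta}V\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
In both cases $\vartheta_\al\le1+\sum_i\vartheta_{\beta_i}$ whenever $c(\al;\beta)\ne0$. Hence
\[
\vartheta_\al^je^{\sigma\vartheta_\al}\le
e\,(d+1)^j\Big(\sum_i\vartheta_{\beta_i}^j\Big)\prod_ie^{\sigma\vartheta_{\beta_i}} .
\]
Now use Young's inequality and the bound $\sum_d(d+1)^{s+2}|X_d|R^d\lesssim[X]_{2R}$.
\end{proof}

\begin{lemma}\label{lem:normal}
There are fields $\Phi$, $Y$ and $E$, with $Y$ resonant and
\[
[\Phi]_{2R}\lesssim K^{-6},\qquad [Y-Q\res]_{2R}\lesssim K^{-2},\qquad [E]_{2R}\le e^{-K},
\]
that have the following property. If $\|V\|_{\ell^1}\le R$ and
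\begin{equation}\label{eq:V}
V_t+\del^{-1}\HH V=Y(V),
\end{equation}
then $\widetilde U:=V+\Phi(V)$ satisfies
$\widetilde U_t+\del^{-1}\HH\widetilde U=P(\widetilde U)+E(V)$.
\end{lemma}

\begin{proof}
The operator $\mathcal A\Phi:=\del^{-1}(\HH\Phi-D\Phi\cdot\HH V)$ multiplies $c(\al;\beta)$ by
$i(\om_\al-\sum\om_{\beta_i})/\del$. On fields with no resonant part it has an inverse of norm at most
$\del/\kappa\le K^{-9}$. The property to be proved is the identity
\[
Y+\mathcal A\Phi=P\circ(I+\Phi)-D\Phi\cdot Y+E .
\]
Starting from $F^{(-1)}=0$, define for $j\ge0$
\[
Y^{(j)}=(F^{(j-1)})\res,\qquad \Phi^{(j)}=\mathcal A^{-1}(F^{(j-1)}-Y^{(j)}),\qquad
F^{(j)}=P\circ(I+\Phi^{(j)})-D\Phi^{(j)}\cdot Y^{(j)} .
\]
Then $F^{(0)}=P$, and $\Phi^{(j)},Y^{(j)}$ satisfy the identity with $E=F^{(j-1)}-F^{(j)}$.

Let $L=\lceil K\rceil$, $R_j=(3-j/L)R$, $\pi_0=[P]_{5R}$ and $d_j=[F^{(j)}-F^{(j-1)}]_{R_j}$. We
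claim that $d_j\le K^{-5j}\pi_0$ for $0\le j\le L$. This is clear for $j=0$. If it holds up to some
$j<L$, then $[Y^{(i)}]_{R_j}\le2\pi_0$ and $[\Phi^{(i)}]_{R_j}\le2K^{-9}\pi_0\le R$ for $i\le j+1$.
Write
\begin{align*}
F^{(j+1)}-F^{(j)}={}&P\circ(I+\Phi^{(j+1)})-P\circ(I+\Phi^{(j)})\\
&-D(\Phi^{(j+1)}-\Phi^{(j)})\cdot Y^{(j+1)}-D\Phi^{(j)}\cdot(Y^{(j+1)}-Y^{(j)}).
\end{align*}
For the first line use $\sum d|P_d|(4R)^{d-1}\le\pi_0/R$, and for the second use \eqref{eq:cauchy}.
Since $R$ is large, \eqref{eq:P} gives
\[
d_{j+1}\le(1+4L)\pi_0R^{-1}K^{-9}d_j\le K^{-5}d_j .
\]
This proves the claim. Take $\Phi=\Phi^{(L)}$ and $Y=Y^{(L)}$. The stated bounds follow from the
claim and \eqref{eq:P}.
\end{proof}

\subsection{Theorem and proof}

\begin{theorem}\label{thm:exist}
There are positive constants $T$, $\eps_0$ and $C$, depending only on $p$ and $M$, with the following
property. If \eqref{eq:range} and Assumption~\ref{as:data} hold, then the solution of \eqref{eq:mhd}
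with initial data $U_0$ exists in $C([0,T];H^{13})$, and for $0\le t\le T$
\begin{equation}\label{eq:bounds}
\|U(t)\|_\sigma\le C\lam^\sigma\quad(0\le\sigma\le3),\qquad
\|(r,\,m-\PP m,\,b-\PP b)(t)\|_3\le C .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the classical estimates.} In the variables $(r,u,b)$, and after the terms containing
$\dv b$ are dropped, \eqref{eq:mhd} is symmetrized by $\operatorname{diag}(p'(\rho)/\rho,\rho I,I)$.
As a function of $x$ and $t/\del$, the vector $\eps U$ therefore solves a symmetrizable hyperbolic
system. Its coefficients and its symmetrizer are smooth functions of $\mu\in[0,1]$ and of $\eps U$
near zero. So long as $\eps U$ is small in $L^\infty$, the standard estimates \cite[Ch.~2]{Maj84} give
\begin{equation}\label{eq:moser}
\|U(t)\|_j\le C\|U_0\|_j\exp\Big(C\lam\int_0^t\|\nabla U\|_{L^\infty}\Big),\qquad j=4,\dots,s,
\end{equation}
and the solution can be continued while $\|\nabla U\|_{L^\infty}$ stays bounded. Suppose that
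$\widetilde U$ has divergence-free magnetic field, that $\eps\widetilde U$ is small, and that
$\widetilde U$ solves \eqref{eq:expand} with an error $\widetilde E$. Then the $L^2$ estimate is
\begin{equation}\label{eq:stab}
\|(U-\widetilde U)(t)\|_0\le C\Big(\|U_0-\widetilde U(0)\|_0+\int_0^t\|\widetilde E\|_0\Big)
\exp\Big(C\lam\int_0^t\|\nabla(U,\widetilde U)\|_{L^\infty}\Big).
\end{equation}
For $\lam\le\lam_0$ the theorem follows from \eqref{eq:moser}, so we assume $\lam\ge\lam_0$.

\emph{Step 2: initial data for \eqref{eq:V}.} Apply Lemma~\ref{lem:tame} to $\Phi$ with
$\vartheta=\br k$ and $\sigma=2/K$. Since $\|e^{\sigma\br k}\Pi_KU_0\|_{\ell^1}\lesssim1$, the map
$V\mapsto\Pi_KU_0-\Phi(V)$ is a contraction of the real functions in the ball of that lemma. Its
fixed point $V_0$ satisfies $V_0+\Phi(V_0)=\Pi_KU_0$ and
\[
\|\br k^se^{\sigma\br k}V_0\|_{\ell^2}\le CM+CK^{-6}\|\br k^se^{\sigma\br k}V_0\|_{\ell^2}.
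\]
By \eqref{eq:Wcomp} there is a constant $M_1\ge1$ such that $\|V_0\|_W\le M_1$ when $h=1/K$.

\emph{Step 3: the resonant system.} Let $V$ solve the ordinary differential equation \eqref{eq:V}
with $V(0)=V_0$. Take $h(t)=K^{-1}e^{-t/T}$ in the definition of $W$. While $\|V\|_W\le2M_1$,
\eqref{eq:embed} gives $\|e^{h\Lam}V\|_{\ell^1}\le C\lam^{3/2}\le R$. Lemma~\ref{lem:tame} with
$\vartheta=\Lam$ then gives
\[
\|(Y-Q\res)(V)\|_W\lesssim\lam^3K^{-2}\|V\|_W\le\|V\|_W .
\]
Together with Lemma~\ref{lem:main} this yields
\[
\frac12\frac d{dt}\|V\|_W^2\le\Big(C_0M_1-\frac1T\Big)h\|\Lam^{1/2}V\|_W^2+C_0M_1\|V\|_W^2
\]
for some constant $C_0$. Choose $T=1/(2C_0M_1)$. Then $V$ exists on $[0,T]$ and satisfies
\begin{equation}\label{eq:Vbound}
\|V(t)\|_W\le e^{1/2}M_1<2M_1 .
\end{equation}

\emph{Step 4: the approximate solution.} Let $\widetilde U=V+\Phi(V)$. By Lemma~\ref{lem:tame} and
\eqref{eq:embed},
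\begin{equation}\label{eq:Ut}
\|\Phi(V)\|_4\lesssim K^{-6}\lam^4\le K^{-5},\qquad \|\widetilde U\|_4\lesssim\lam^4,\qquad
\|\widetilde U\|_{W^{1,\infty}}\lesssim\lam^{5/2}.
\end{equation}
This function solves \eqref{eq:expand} with the error
$\widetilde E=E(V)-(I-\Pi_N)(Q+G)(\widetilde U)$. Now let $\sigma=\mu/(3K)$. Then
$\sigma\br k\le h\Lam$ on $[0,T]$, so Lemma~\ref{lem:tame} gives
$\|e^{\sigma\br k}\widetilde U\|_{\ell^1}\le2R$. The Fourier series that are summable with the weight
$e^{\sigma\br k}$ form a Banach algebra. In that algebra $(Q+G)(\widetilde U)$ is the divergence of a
function of norm $O(\lam R^2)$. Since $\sigma N=K/(3\lam)\ge K^{4/5}/3$,
\[
\|\widetilde E\|_0\lesssim e^{-K}+\lam R^2\sigma^{-1}e^{-\sigma N/2}\lesssim e^{-K^{4/5}/7}\le e^{-\lam^4/7}.
\]

\emph{Step 5: comparison.} At time zero $\|U-\widetilde U\|_3\le MK^{-10}<1$. Consider any interval
$[0,t]\subset[0,T]$ on which $U$ exists and $\|U-\widetilde U\|_3\le1$. There
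$\|U\|_{W^{1,\infty}}\lesssim\lam^{5/2}$, and in particular $\eps U$ is small. By \eqref{eq:data},
\eqref{eq:moser}, \eqref{eq:stab} and \eqref{eq:Ut},
\[
\|U-\widetilde U\|_0\lesssim e^{C\lam^{7/2}-\lam^4/7},\qquad
\|U-\widetilde U\|_4\lesssim e^{C\lam^{7/2}} .
\]
If $\lam_0$ is large enough, interpolation gives $\|U-\widetilde U\|_3\le e^{-\lam^4/40}\le\frac12$.
By continuity and the continuation principle, $U$ exists on $[0,T]$ and
\begin{equation}\label{eq:UV}
\|U-V\|_3\lesssim e^{-\lam^4/40}+K^{-5}\lesssim\mu^5 .
\end{equation}
The bounds \eqref{eq:bounds} follow from \eqref{eq:Wcomp}, \eqref{eq:embed}, \eqref{eq:Vbound} and
\eqref{eq:UV}.
\end{proof}

\begin{remark}
Lemma~\ref{lem:main} is valid for $h=0$, so the resonant system needs only Sobolev regularity. The
second condition in \eqref{eq:data} is used only in Step 5. No Diophantine condition on $\mu$ is
needed because every interaction with a small divisor is kept in \eqref{eq:V} and estimated there.
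\end{remark}

\section{Convergence}

\subsection{The reduced equations}

Let $\PP_0$ be the orthogonal projection onto the span of the modes in (Z), which is the null space
of $\HH$. By \eqref{eq:eig} it consists of the functions $\bar U=(\bar r,\bar u,\bar b)$ that are
independent of $z$ and have $\dv\bar u=\dv\bar b=0$ and $\mu\bar r+\bar b^z$ constant. For such
functions
\[
Q(\bar U)=\big(0,\ \bar b\cdot\nabla\bar b-\bar u\cdot\nabla\bar u+\text{a gradient},\
\bar b\cdot\nabla\bar u-\bar u\cdot\nabla\bar b+\lam(\bar u\cdot\nabla\bar r)\ee\big).
\]
The null space is spanned by the constants, the functions $(f,0,-\mu f\ee)$, and the functions
$(0,v,a)$ with $v,a$ divergence-free and $a$ horizontal, all independent of $z$. Testing against
these shows that the equation $\bar U_t=\PP_0Q(\bar U)$ is the two-dimensional system
\begin{equation}\label{eq:mean}
\begin{aligned}
&\bar u^h_t+\bar u\cdot\nabla\bar u^h+\nabla^h\bar\pi=\bar b\cdot\nabla\bar b^h,
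&&\bar b^h_t+\bar u\cdot\nabla\bar b^h=\bar b\cdot\nabla\bar u^h,\\
&(1+\mu^2)(\bar r_t+\bar u\cdot\nabla\bar r)+\mu\bar b\cdot\nabla\bar u^z=0,\qquad
&&\bar u^z_t+\bar u\cdot\nabla\bar u^z+\mu\bar b\cdot\nabla\bar r=0,\\
&\dv\bar u=\dv\bar b=0,&&\mu\bar r+\bar b^z=\text{const}.
\end{aligned}
\end{equation}
This is the system of \cite{CJS21}. It consists of incompressible MHD in the plane and a linear
symmetric hyperbolic system. So, after $T$ is decreased if necessary, its solution with
$\bar U(0)=\PP_0U_0$ is bounded in $H^s$ on $[0,T]$ uniformly in $\mu$.

The Alfv\'en waves will be described by the solutions $a^\pm=\PP a^\pm$ of the linear equations
\begin{equation}\label{eq:alf}
a^\pm_t\mp\del^{-1}\prt_za^\pm
+\PP\Big[(\bar u\mp\bar b)\cdot\nabla a^\pm\pm\frac\lam2\,\bar r\,\prt_za^\pm\Big]=0,
\qquad a^\pm(0)=\PP(m_0\pm b_0).
\end{equation}
The spatial operator in \eqref{eq:alf} is antisymmetric, so $\|a^\pm\|_0$ is conserved. The fast
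magnetosonic waves do not appear in \eqref{eq:alf}, for the following reason.

\begin{lemma}\label{lem:FA}
If a resonant triad of rapid modes contains a mode in {\rm(F)} and a mode in {\rm(A)}, then
$L:=\max|\om_j|\gtrsim\lam^{1/2}$.
\end{lemma}

\begin{proof}
Let $\om_j^0=|k_j|\operatorname{sgn}\om_j$ for modes in (F), and $\om_j^0=\om_j$ for modes in (A). By
Lemma~\ref{lem:modes},
\[
\om_j=\om_j^0+\mu^2g_j+O(\mu^4L),\qquad g_j:=\frac{(\om_j^0)^2-n_j^2}{2\om_j^0}=O(L).
\]
The sum $\Omega^0=\sum\om_j^0$ is an algebraic integer of degree at most four whose conjugates are
bounded by $3L$. If $\Omega^0\ne0$, then $(3L)^{-3}\le|\Omega^0|\lesssim\mu^2L$, which proves the lemma.

If $\Omega^0=0$, then $|\sum g_j|\lesssim\mu^2L$, because $\kappa\le\mu^{15}$. It is then enough to
show that $|\sum g_j|\ge1/(2L^2)$. This is clear if only one mode is in (F). Otherwise let $1,2$ be
in (F) and $\om_3=\varsigma n_3$ with $\varsigma=\pm1$. The numbers $\om_1^0$ and $\om_2^0$ have
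integer squares, and their sum is a nonzero integer, so they are integers. Hence
$\chi:=\om_1^0-\varsigma n_1=-(\om_2^0-\varsigma n_2)$ is an integer, and $\chi\ne0$ because
$k_1^h\ne0$. The required bound follows from
\[
g_1+g_2=\Big(\chi-\frac{\chi^2}{2\om_1^0}\Big)+\Big(-\chi-\frac{\chi^2}{2\om_2^0}\Big)
=\frac{\chi^2\om_3}{2\om_1^0\om_2^0}.\qedhere
\]
\end{proof}

\subsection{Theorem and proof}

\begin{theorem}\label{thm:conv}
Under the assumptions of Theorem~\ref{thm:exist}, for $0\le t\le T$,
\begin{gather}
\|(\PP_0U-\bar U)(t)\|_0+\Big\|\int_0^t(U-\bar U)\,dt'\Big\|_0\le C\mu^{5/2},\label{eq:c1}\\
\|\PP(m\pm b)(t)-a^\pm(t)\|_0\le C\mu^{2/3}.\label{eq:c2}
\end{gather}
Suppose in addition that $\del/\eps\to0$ and that $U_0$ converges in $L^2$. Let $\bar U^0$ be the
solution of \eqref{eq:mean} with $\mu=0$ and initial data $\lim\PP_0U_0$. Then
$\PP_0U\to\bar U^0$ in $C([0,T];L^2)$, and $U\to\bar U^0$ weak-$*$ in $L^\infty([0,T];L^2)$.
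\end{theorem}

\begin{proof}
All the functions involved are bounded in $L^2$, so we may assume $\lam\ge\lam_0$. By \eqref{eq:UV}
we may replace $U$ by $V$. We will use \eqref{eq:Vbound} and its consequences
$\|V\|_{\ell^1}\lesssim\lam^{3/2}$ and $\|(Y-Q\res)(V)\|_0\lesssim K^{-2}$.

\emph{The mean flow.} Let $V^0=\PP_0V=(r^0,m^0,b^0)$, which is bounded in $H^3$. Consider a resonant
triad with mode $1$ in (Z). If another mode $j$ is not in (Z), then $|\om_j|\ge\mu/2$, and
Lemma~\ref{lem:MR} gives $|C_1|\lesssim\mu^4$. Such triads contribute $O(\mu^4\lam^{3/2})$ to $V^0_t$
in $L^2$. All triads of modes in (Z) are resonant, and $\|(I-\Pi_N)Q(V^0)\|_0\lesssim\lam N^{-2}$. Hence
\[
V_t^0=\PP_0Q(V^0)+O_{L^2}(\mu^{5/2}).
\]
Put $X=V^0-\bar U$. Since $\HH X=0$ and $[X,X]=0$, the formula for $Q$ in the proof of
Lemma~\ref{lem:MR} gives
\[
(Q(V^0)-Q(\bar U),X)=(X,[\bar U,X]).
\]
The magnetic component of $X$ is divergence-free, so integration by parts bounds the right side by
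$C\|\nabla\bar U\|_{L^\infty}\|X\|_0^2$. Gronwall's inequality yields
\begin{equation}\label{eq:V0}
\|V^0-\bar U\|_0\lesssim\mu^{5/2},\qquad \|V^0-\bar U\|_{L^\infty}\lesssim\mu^{5/3},
\end{equation}
where the second bound comes from the two-dimensional inequality
$\|X\|_{L^\infty}\lesssim\|X\|_0^{2/3}\|X\|_3^{1/3}$.

For modes not in (Z), \eqref{eq:V} says that
$V_\al=\frac{\del}{i\om_\al}\big(Y(V)_\al-\prt_tV_\al\big)$, and $|\del/\om_\al|\le2\eps$. Since
$\|Y(V)\|_0\lesssim K^3$, it follows that $\|\int_0^t(V-V^0)\|_0\lesssim\eps K^3=K^{-9}$. This proves
\eqref{eq:c1}.

\emph{The Alfv\'en waves.} Consider the resonant triads with mode $1$ in (A). There are four
possibilities for the other two modes.
\begin{enumerate}
\item Both are in (A). Then $C_1=0$.
\item Both are slow. Then $|C_1|\lesssim\mu\Lam_2$ by \eqref{eq:ASS}. By \eqref{eq:Wcomp} the sum of
$\Lam_\al|V_\al|$ over the slow modes is bounded, so these triads contribute $O(\mu)$ in $L^2$.
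\item One is rapid and the other is in (F) or (S). Let $\Lam_2\ge\Lam_3$. By Lemma~\ref{lem:FA} or
Lemma~\ref{lem:triads}(i), $\Lam_2\approx\Lmax\gtrsim\lam^{1/2}$. Hence
$|C_1|\lesssim\lam\Lam_2\lesssim\mu^5W_2$, and these triads contribute $O(\mu^5\lam^{3/2})$.
\item Mode $2$ is rapid and mode $3$ is in (Z). Then $n_2=-n_1$. By \eqref{eq:gap}, such a triad is
resonant exactly when $2$ is in (A) and has the same sign in $b=\pm m$ as mode $1$.
\end{enumerate}
For $v=\PP v$, let $B^m$ and $B^b$ be the momentum and magnetic components of $B(V^0,(0,v,\pm v))$.
The fields $m^0$, $b^0$ and $v$ are divergence-free, so modulo gradients and vertical vector fields
\begin{align*}
B^m&=-m^0\cdot\nabla v-v\cdot\nabla m^0\pm(b^0\cdot\nabla v+v\cdot\nabla b^0),\\
B^b&=\pm(v\cdot\nabla m^0-m^0\cdot\nabla v)+b^0\cdot\nabla v-v\cdot\nabla b^0-\lam r^0\prt_zv .
\end{align*}
Therefore $\PP(B^m\pm B^b)=-\PP[2(m^0\mp b^0)\cdot\nabla v\pm\lam r^0\prt_zv]$. Write the Alfv\'en
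part of $V$ as $\frac12\sum_\pm(0,v^\pm,\pm v^\pm)$. We have shown that
\[
v^\pm_t\mp\del^{-1}\prt_zv^\pm
+\Pi_N\PP\Big[(m^0\mp b^0)\cdot\nabla v^\pm\pm\frac\lam2r^0\prt_zv^\pm\Big]=O_{L^2}(\mu).
\]
By \eqref{eq:Vbound}, $\|\nabla v^\pm\|_j+\lam\|\prt_zv^\pm\|_j\lesssim\lam^{1+j}$ for $j=0,1$. So
removing $\Pi_N$ causes an error $O(\lam^2/N)$. By \eqref{eq:V0}, replacing $V^0$ by $\bar U$ causes
an error $O(\lam\mu^{5/3})$. Thus $v^\pm$ solves \eqref{eq:alf} with an error $O(\mu^{2/3})$ in $L^2$,
and the antisymmetry of the operator there gives \eqref{eq:c2}.

\emph{The limit.} The $L^2$ energy estimate for \eqref{eq:mean} shows that $\bar U\to\bar U^0$ in
$C([0,T];L^2)$. The last assertions of the theorem now follow from \eqref{eq:c1} and the boundedness
of $U$ in $L^2$.
\end{proof}

\begin{example}
The growth allowed by \eqref{eq:bounds} actually occurs. Take the fixed data
\[
r_0=\cos x,\qquad m_0=b_0=(0,\cos z,0).
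\]
The solution of \eqref{eq:mean} is steady, with $\bar u=0$, $\bar r=(1+\mu^2)^{-1}\cos x$ and
$\bar b=-\mu\bar r\ee$. The solution of \eqref{eq:alf} is $a^-=0$ and
\[
a^+=\big(0,\ 2\cos(z+t/\del-\lam't\cos x),\ 0\big),\qquad \lam'=\frac{\lam/2+\mu}{1+\mu^2}.
\]
By stationary phase, the Fourier coefficients of $e^{-i\lam't\cos x}$ with index at most $\lam't/2$
in absolute value are $O((\lam't)^{-1/2})$. Hence there is a $c>0$ such that at least half of
$\|a^+\|_0^2=2$ is carried by wave vectors with $|k|\ge c(1+\lam t)$. For large $\lam$, \eqref{eq:c2}
then gives
\[
\|U(t)\|_\sigma\gtrsim(1+\lam t)^\sigma,\qquad 0\le\sigma\le3,\quad 0\le t\le T .
\]
So when $\del/\eps\to0$ within \eqref{eq:range}, these solutions of \eqref{eq:mhd} are smooth on a
common time interval, while at each positive time they are unbounded in every $H^\sigma$ with
$\sigma>0$.
\end{example}

\end{document}
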